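\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title{Super-positivity of nine tenths of the L-functions of level one}
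\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self dual L-function is super-positive if the Taylor coefficients of its completion at $s=1/2$ are all non-negative. Goldfeld and Huang proved this for a proportion $\gg 1/\log K$ of the odd Hecke cusp forms for $SL(2,\mathbb Z)$ with weight in $[K,2K]$. We prove it for at least $85\%$ of the odd forms and $95.5\%$ of the even forms, and for at least $39\%$ of the forms of each large even weight. For weight $2$ and large prime level we raise the known proportion from $12\%$ to $96.7\%$. In all these families, the derivatives of order at least $m$ are all non-negative outside a set of upper density $O(e^{-c\sqrt m})$. The results are unconditional, and no harmonic weights appear in them.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic newform of even weight $k$, level $q$ and trivial character, with Hecke eigenvalues $\lambda_f(n)$ normalized so that $|\lambda_f(p)|\le2$. The series $L(s,f)=\sum\lambda_f(n)n^{-s}$ has an entire completion of order $1$, which satisfies
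\[
 \Lambda(s,f):=\Big(\frac{\sqrt q}{2\pi}\Big)^{s}\,\Gamma\Big(s+\frac{k-1}2\Big)L(s,f)=\epsilon_f\,\Lambda(1-s,f),\qquad \epsilon_f=\pm1 .
\]
We call $f$ even or odd according as $\epsilon_f=1$ or $-1$.

In their work on higher Gross--Zagier formulas, Yun and Zhang \cite[Appendix B]{YZ} singled out the following consequence of the Riemann hypothesis. We use the form given in \cite{GH1}.

\begin{definition}[Super-positivity]\label{def:sp}
We say that $f$ is \emph{super-positive} if
\begin{enumerate}
\item $\Lambda^{(m)}(1/2,f)\ge0$ for all $m\ge0$;
\item $\Lambda^{(m)}(\sigma,f)>0$ for all $m\ge0$ and $\sigma>1/2$;
\item $\Lambda^{(m)}(1/2,f)\ne0$ implies $\Lambda^{(m+2i)}(1/2,f)\ne0$ for all $i\ge0$.
\end{enumerate}
\end{definition}

The analogue for the Riemann zeta function goes back to P\'olya, and recent work on individual L-functions includes \cite{KS,SV}. The first infinite family was found by Goldfeld and Huang \cite{GH1}. Among the $\asymp K^2$ odd forms of level one with weight in $[K,2K]$, they showed that $\gg K^2/\log K$ are super-positive. In \cite{GH2} they obtained $12\%$ of the forms of weight $2$ and large prime level, and remarked that their ideas would also give a positive proportion in the weight aspect. Both papers rest on a criterion of Stark and Zagier \cite{SZ}, which asks that there be no zero in the triangle $1/2<\sigma<1$, $|t|\le\sigma-1/2$. The zeros in this triangle are counted by the method of Conrey and Soundararajan \cite{CS}.

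Our aim is to show that a large majority of forms are super-positive. We use zeros only for derivatives of high order. There the following criterion applies, and it tolerates zeros off the line near the central point.

\begin{theorem}\label{thm:crit}
Let $F$ be an even or odd entire function of order $1$ with infinitely many zeros, real on $\bbR$ and positive at all large real points. Let $R\ge1$, and assume that
\begin{enumerate}
\item[(a)] every zero $\rho$ with $|\Im\rho|<\sqrt3\,|\Re\rho|$ satisfies $|\rho|^2\le R/5$;
\item[(b)] $|F(2R)|\le e^{3R}|F(R)|$.
\end{enumerate}
Then $F^{(m)}(0)>0$ for every $m\ge16R$ having the parity of $F$.
\end{theorem}

Let $H_k$ be the set of newforms of weight $k$ and level $1$, for which $\epsilon_f=i^k$. Let $H_2(q)$ be the set of newforms of weight $2$ and prime level $q$. Put
\[
 \cH_\pm(K):=\{f\in H_k:\ K\le k\le 2K,\ i^k=\pm1\}.
\]
Our main result is the following.

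\begin{theorem}\label{thm:main}
For all large $K$, at least $85\%$ of the forms in $\cH_-(K)$ and at least $95.5\%$ of the forms in $\cH_+(K)$ are super-positive. In particular, more than $90\%$ of the Hecke cusp forms for $SL(2,\mathbb Z)$ with weight in $[K,2K]$ are super-positive.
\end{theorem}

A positive proportion remains when there is no average over the weight.

\begin{theorem}\label{thm:single}
Let $k$ be large. At least $61\%$ of the forms in $H_k$ are super-positive if $k\equiv0\pmod4$, and at least $39\%$ if $k\equiv2\pmod4$.
\end{theorem}

\begin{theorem}\label{thm:level}
For all large primes $q$, at least $98\%$ of the odd forms and at least $95.5\%$ of the even forms in $H_2(q)$ are super-positive. Hence so are at least $96.7\%$ of all forms in $H_2(q)$.
\end{theorem}

\begin{remark}
If $f$ is super-positive, then $L(s,f)$ has no positive real zero except possibly $s=1/2$. The same proportions therefore hold for this weaker property. Its previous records were $49\%$ for $H_2(q)$ \cite{GH2}, and $71\%$ for $\cH_-(K)$ and $38\%$ for $\cH_+(K)$ in unpublished work of Conrey and Soundararajan reported in \cite{GH1}.
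\end{remark}

The proportion tends to $100\%$ as more of the first derivatives are set aside.

\begin{theorem}\label{thm:high}
There is an absolute constant $c>0$ with the following property. Fix $m\ge1$. In each of $\cH_\pm(K)$, $H_k$ and $H_2(q)$, consider the proportion of $f$ such that
\[
 \Lambda^{(j)}(1/2,f)>0\qquad\text{for all $j\ge m$ with $(-1)^j=\epsilon_f$.}
\]
Its lower limit, as $K$, $k$ or $q$ tends to infinity, is $1-O(e^{-c\sqrt m})$.
\end{theorem}

\begin{remark}
Every $f$ is expected to be super-positive. We do not prove this, nor that it holds with density one. Our proportions are, however, close to those that the same mollifiers give for the non-vanishing of a single derivative. For $H_2(q)$, Kowalski, Michel and VanderKam \cite{KMV} obtain $\Lambda'(1/2,f)\neq0$ for $87.5\%$ of the odd forms, and $\Lambda''(1/2,f)\ne0$ for about $96.5\%$ of the even forms.
\end{remark}

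The main idea is to let the order of the derivative vary continuously. We interpolate the central derivatives by quantities $X_\nu$ with $\nu$ real, and give each its own mollifier $M_\nu$. A second moment bound for the variation in $\nu$ shows that, for most $f$, the product $X_\nu M_\nu$ vanishes nowhere. Then $X_\nu$ has constant sign, and theorem \ref{thm:high} identifies that sign. No zeros are counted in this step.

\section{Proof of theorem \ref{thm:crit}}

\begin{proof}
As in \cite{SZ,YZ}, we start from the Hadamard product. It gives
\[
 F(s)=s^r\prod_{j=1}^{b}(s^2-z_j)\cdot G(s^2),\qquad G(z)=\sum_{n\ge0}g_nz^n,\quad g_0>0 .
\]
Here the $z_j=\rho_j^2$ come from the pairs $\pm\rho_j$ of zeros in (a), so $|z_j|\le R/5$. The function $G/g_0$ is an infinite product of factors $1+az$ and $1+2az\cos\phi+a^2z^2$, with $a>0$ and $|\phi|\le\pi/3$. Each factor has positive log-concave coefficients, and products of such polynomials have the same property (see \cite{St}). Hence all $g_n$ are positive, and $g_{n+1}/g_n$ is non-increasing.

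Since $|4R^2-z_j|\ge3|R^2-z_j|$, hypothesis (b) gives
\[
 2^r\,3^b\,G(4R^2)/G(R^2)\le e^{3R}.
\]
In particular $r+2b\le6R$. Let $J$ be the random variable that equals $n$ with probability $g_nR^{2n}/G(R^2)$. By Jensen's inequality,
$4^{\bbE J}\le G(4R^2)/G(R^2)\le e^{3R}$,
so $\bbE J<5R/2$. If $g_{n+1}R^2\ge g_n$, then the probabilities are non-decreasing on $[0,n+1]$, which forces $\bbE J\ge(n+1)/2$. Therefore $g_{n+1}<g_n/R^2$ for all $n\ge5R$.

Let $e_i$ be the elementary symmetric functions of the $z_j$. For $n\ge5R$, the coefficient of $s^{r+2b+2n}$ in $F$ is
\[
 \sum_{i=0}^b(-1)^ie_i\,g_{n+i}\ \ge\ g_n\Big(2-\Big(1+\frac1{5R}\Big)^{b}\Big)\ \ge\ g_n\,(2-e^{3/5})>0 .
\]
Every $m\ge16R$ with the parity of $r$ is such an exponent.
\end{proof}

\section{Background material}

\subsection{The three families}
Fix a sign $\epsilon$. We treat three cases together. Each has a set of forms $\cH$, multiplicities $\phi_f$, a parameter $Q\to\infty$ and an exponent $\theta$:
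\[
\begin{array}{lllll}
 \text{(A)}\quad&\cH=\bigcup_kH_k,& \phi_f=\Phi(k/K),\quad& Q=K,& \theta=1;\\
 \text{(B)}&\cH=H_k\text{ with }i^k=\epsilon,\quad& \phi_f=1,& Q=k,& \theta=1/4;\\
 \text{(C)}&\cH=H_2(q),& \phi_f=1,& Q=\sqrt q,\quad& \theta=1.
\end{array}
\]
In (A), $\Phi\in C_c^\infty(0,\infty)$ is fixed, non-negative and not identically zero. Let $\cF=\{f\in\cH:\epsilon_f=\epsilon\}$. The \emph{upper density} of a varying subset $\cB\subset\cF$ is
\[
 \limsup_{Q\to\infty}\ \sum_{f\in\cB}\phi_f\Big/\sum_{f\in\cF}\phi_f .
\]
We have $|H_k|=k/12+O(1)$. By letting $\Phi$ approximate the characteristic function of $[1,2]$ from above, any bound for an upper density in case (A) passes to $\cH_\pm(K)$.

Put $U_f:=L(1,\sym^2f)/\zeta(2)$, and define the harmonic average
\[
 \cA(G):=\sum_{f\in\cF}\phi_fU_f^{-1}G(f)\Big/\sum_{f\in\cF}\phi_fU_f^{-1}.
\]
We shall work with the following positive multiple of $\Lambda(1/2+s,f)$:
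\[
 \cL(s):=\gamma(s)L(1/2+s,f),\qquad \gamma(s):=\Big(\frac{\sqrt q}{2\pi}\Big)^s\frac{\Gamma(k/2+s)}{\Gamma(k/2)} .
\]
The main terms of the second moment are built from
\[
 \cM(\alpha,\beta):=\gamma(\alpha)\gamma(\beta)\,\zeta(1+\alpha+\beta)\frac{\sigma_{\alpha,\beta}(\ell)}{\sqrt\ell},\qquad
 \sigma_{\alpha,\beta}(\ell):=\sum_{n_1n_2=\ell}n_1^{-\alpha}n_2^{-\beta}.
\]
For $\eta=\pm1$ we set $\epsilon_{1}=1$ and $\epsilon_{-1}=\epsilon$. The letter $\delta$ denotes an arbitrarily small positive number, which may change from line to line.

\subsection{The Petersson trace formula}
Let $H$ be $H_k$ or $H_2(q)$, and put $\omega_f=12/(q(k-1)U_f)$. Then (see \cite[Theorem 3.6]{Iw})
\[
 \sum_{f\in H}\omega_f\lambda_f(m)\lambda_f(n)=\mathbf 1_{m=n}+2\pi i^{k}\sum_{q\mid c}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]
We have $|J_{k-1}(x)|\le(x/2)^{k-1}/(k-1)!$. So in level one the sum over $c$ is $O(e^{-k})$ if $mn=o(k^2)$. In level $q$, Weil's bound shows that it is
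\begin{equation}\label{eq:weil}
 \ll (mn)^{1/2+\delta}q^{-3/2}\qquad\text{if }q\nmid m.
\end{equation}

A \emph{Hecke polynomial} is a fixed real polynomial $h$ in finitely many variables $x_p\in[-2,2]$, indexed by primes. We evaluate it at $f$ by setting $x_p=\lambda_f(p)$. From now on $\bbE$ denotes integration against the product of the Sato--Tate measures. The Hecke relations define polynomials $\lambda(n)$, and these form an orthonormal basis for $\bbE$. The estimates above give
\[
 \cA(h)\longrightarrow\bbE h .
\]
They also show that, in cases (A) and (C), the set $\cF$ carries asymptotically half of $\sum_{\cH}\phi_fU_f^{-1}$. In case (C), both statements use $\epsilon_f=\sqrt q\,\lambda_f(q)$ and \eqref{eq:weil} with $n=q$.

\subsection{A sum of Bessel functions over the weight}
The next lemma is a standard variant of \cite[Lemma 5.8]{Iw}.

\begin{lemma}\label{lem:bessel}
Let $g$ be smooth, supported on positive numbers $\asymp K$, and satisfy $g^{(j)}\ll_jK^{-j}$. For $0<x\le K^{2-\delta}$ and every $A$,
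\[
 \sum_{k\ \mathrm{even}}i^kg(k-1)J_{k-1}(x)\ll K^{-A}.
\]
\end{lemma}

\begin{proof}
Write $g(n)=\int\hat g(\xi)e^{in\xi}d\xi$. By the Jacobi--Anger expansion, the sum equals $-\int\hat g(\xi)\sin(x\cos\xi)\,d\xi$. The function $\sin(x\cos\xi)$ is bounded on $\bbR$ and on the complex disc $|\xi|\le K^{-1+\delta/2}$. On $\bbR$ it therefore differs from a polynomial by $O_J((|\xi|K^{1-\delta/2})^J)$. All moments of $\hat g$ vanish, and $\hat g(\xi)\ll K(1+K|\xi|)^{-J-2}$. So the integral is $O(K^{-J\delta/2})$ for every $J$.
\end{proof}

\subsection{Kuznetsov's formula for the second moment}
Let $\tau_v(n)=\sum_{n_1n_2=n}(n_1/n_2)^v$.

\begin{lemma}\label{lem:kuz}
Let $\kappa=k/2$, $\alpha=u+v$ and $\beta=u-v$, where $0<|u|,|v|<1/4$. Then
\[
 \sum_{f\in H_k}\omega_f\lambda_f(\ell)\cL(\alpha)\cL(\beta)=\sum_{\eta,\eta'=\pm1}\epsilon_\eta\epsilon_{\eta'}\cM(\eta\alpha,\eta'\beta)+\frac{\gamma(\alpha)\gamma(\beta)}{\sqrt\ell}\,(E_1+E_2),
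\]
where $\epsilon=i^k$ and
\begin{align*}
 E_1&=\epsilon\sum_{1\le n<\ell}\tau_v(n)\tau_u(\ell-n)\big(\varphi_v(n/\ell)+\varphi_{-v}(n/\ell)\big),\\
 E_2&=\sum_{n\ge1}\Big(\cos(\pi u)\,\tau_v(n+\ell)\tau_u(n)\,\Xi\Big(\frac\ell{n+\ell}\Big)+\cos(\pi v)\,\tau_v(n)\tau_u(n+\ell)\,\Xi\Big(-\frac\ell n\Big)\Big),\\
 \varphi_v(x)&=-\frac{(2\pi)^{2u+1}\,\Gamma(\kappa-u+v)\,x^v(1-x)^{-u}}{2\sin(\pi v)\,\Gamma(1+2v)\,\Gamma(\kappa+u-v)}\ {}_2F_1(\kappa-u+v,1-\kappa-u+v;1+2v;x),\\
 \Xi(x)&=2(2\pi)^{2u}\frac{\Gamma(\kappa-u+v)\Gamma(\kappa-u-v)}{\Gamma(2\kappa)}\,x^\kappa(1-x)^{-u}\,{}_2F_1(\kappa-u+v,\kappa-u-v;2\kappa;x).
\end{align*}
\end{lemma}

\begin{proof}
See Balkanova--Frolenkov \cite[Theorem 4.2]{BF}. The formula is stated there for $\Re v=0$. It extends by analytic continuation, as the end of their proof shows.
\end{proof}

\subsection{Zero density and central values}

\begin{lemma}\label{lem:zd}
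There is $c>0$ such that the following holds uniformly for $\sigma\ge5/\log Q$ and $20/\log Q\le T\le3$. On average over $\cF$ with the multiplicities $\phi_f$, the number of zeros of $\cL(s)$ with $\Re s>\sigma$ and $|\Im s|<T$ is $\ll TQ^{-c\sigma}\log Q$.
\end{lemma}

\begin{proof}
For $H_k$, and hence in cases (A) and (B), this is Hough \cite[Theorem 1.1]{Ho}. For $H_2(q)$ it is the density theorem of Kowalski and Michel \cite{KM}. Recall that each sign occurs for asymptotically half of $H_2(q)$.
\end{proof}

\begin{lemma}\label{lem:pos}
We always have $\Lambda(1/2,f)\ge0$. If $f\in H_2(q)$ is odd, then $\Lambda'(1/2,f)\ge0$.
\end{lemma}

\begin{proof}
For the first statement see \cite{KZ} in level one and \cite{Guo} in general. The second is a well known consequence of the Gross--Zagier formula. See \cite[\S V.1]{GZ} and \cite[Remark B.7]{YZ}.
\end{proof}

\subsection{Removing the harmonic weight}
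Like Kowalski and Michel \cite{KM}, we replace $U_f$ by a short sum. We only need to do so against a characteristic function, so a sum of bounded length is enough.

\begin{lemma}\label{lem:remove}
Let $G(f)\ge0$. Suppose that $\limsup\cA(hG)\le\Delta\,\bbE h$ for every Hecke polynomial $h\ge0$. Then $\cB=\{f:G(f)\ge1\}$ has upper density at most $\Delta$.
\end{lemma}

\begin{proof}
We use two known limits for $H=H_k$ and $H=H_2(q)$:
\[
 \sum_{f\in H}\omega_fU_f^2\to\zeta(2),\qquad \sum_{f\in H}\omega_fU_f\lambda_f(n^2)\to\frac1n\quad(n\text{ fixed}).
\]
The first is the second moment of $L(1,\sym^2f)$, for which see \cite[\S6]{LW} and \cite{CM}. The second follows from the Eichler--Selberg trace formula (see \cite{Se}).

For a fixed integer $y$, put $U^y=\sum_{n\le y}\lambda(n^2)/n$. Expanding the square, we find that $\sum\omega_f(U_f-U^y(f))^2\to\sum_{n>y}n^{-2}$. Hence $\limsup\cA(|U-U^y|)\ll y^{-1/2}$. As $\bbE U^y=1$, it follows that $\cA(U)\to1$.

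Choose a Hecke polynomial $h\ge0$ that is uniformly within $1/y$ of $|U^y|$. Since $U>0$, we have $\limsup\cA(|U-h|)\ll y^{-1/2}$, and so $\bbE h=1+O(y^{-1/2})$. The upper density of $\cB$ is
\[
 \limsup\frac{\cA(U\mathbf 1_\cB)}{\cA(U)}\le\limsup\cA(hG)+O(y^{-1/2})\le\Delta+O\big((1+\Delta)y^{-1/2}\big).
\]
Now let $y\to\infty$.
\end{proof}

\section{The twisted moments near the critical point}

Formulas of the following kind appear in \cite{IS,KMV,BF,GH1,GH2}. We need two independent complex shifts and a fixed sign, so we include a proof.

\begin{theorem}\label{thm:twist}
Fix $R\ge1$ and $0<\theta'<\theta$. Let $|\alpha|=R/\log Q$ and $|\beta|=2R/\log Q$. There are quantities $C_1(\alpha)\sim Q^\alpha$ and $C_2(\alpha,\beta)\sim Q^{\alpha+\beta}$, independent of $\ell$, such that
\[
 \cA\big(\lambda_f(\ell)\cL(\alpha)\big)=\sum_{\eta=\pm1}\epsilon_\eta\frac{C_1(\eta\alpha)}{\ell^{1/2+\eta\alpha}}+O\big(\ell^{1/2}Q^{-\theta+\delta}\big)
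\]
for $\ell\le Q^{\theta'}$, and
\[
 \cA\big(\lambda_f(\ell)\cL(\alpha)\cL(\beta)\big)=\sum_{\eta,\eta'=\pm1}\epsilon_\eta\epsilon_{\eta'}C_2(\eta\alpha,\eta'\beta)\zeta(1+\eta\alpha+\eta'\beta)\frac{\sigma_{\eta\alpha,\eta'\beta}(\ell)}{\sqrt\ell}+O\big(\ell^{1/2}Q^{-2\theta+\delta}\big)
\]
for $\ell\le Q^{2\theta'}$. All estimates are uniform in $\alpha$ and $\beta$.
\end{theorem}

By Stirling's formula, $\gamma(\alpha)\sim Q^\alpha$. The quantities $C_1$ and $C_2$ will be averages over $k$ of $\gamma(\alpha)$ and $\gamma(\alpha)\gamma(\beta)$, multiplied by a normalizing factor $1+o(1)$. In cases (A) and (C) we may detect the sign by
\begin{equation}\label{eq:sign}
 \mathbf 1_{\epsilon_f=\epsilon}\,\cL(\beta)=\tfrac12\big(\cL(\beta)+\epsilon\cL(-\beta)\big),
\end{equation}
and then average over all of $\cH$.

\subsection{The first moment}
For $Y>0$, the functional equation gives $\cL(\alpha)=I_Y(\alpha)+\epsilon_fI_{1/Y}(-\alpha)$, where
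\[
 I_Y(\alpha)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^{1/2+\alpha}}\cdot\frac1{2\pi i}\int_{(2)}\gamma(\alpha+s)\Big(\frac Yn\Big)^se^{s^2}\frac{ds}s .
\]
The last factor is $\gamma(\alpha)+O((n/QY)^{1-\delta})$, and it is also $O_A((QY/n)^A)$ for every $A>0$.

In cases (A) and (B) take $Y=1$. Only $n\le Q^{1+\delta}$ matter, so $\ell n=o(k^2)$ and Petersson's formula leaves just the term $n=\ell$. In case (C) use \eqref{eq:sign} and take $Y=Q^{1+\delta}$. Then $I_{1/Y}$ is negligible. By \eqref{eq:weil}, the Kloosterman sums arising from $I_Y$ contribute $O(\ell^{1/2}q^{-1/2+\delta})$. This proves the first formula.

\subsection{The diagonal term in cases (A) and (C)}
Whatever the sign of $f$, the functional equation gives $\cL(\alpha)\cL(\beta)=I(\alpha,\beta)+I(-\alpha,-\beta)$, where
\begin{gather*}
 I(\alpha,\beta)=\frac1{2\pi i}\int_{(2)}\cL(\alpha+s)\cL(\beta+s)e^{s^2}\frac{ds}s=\sum_{n\ge1}\frac{\lambda_f(n)\sigma_{\alpha,\beta}(n)}{\sqrt n}V(n)+O(Q^{-A}),\\
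 V(y)=\frac1{2\pi i}\int_{(2)}\gamma(\alpha+s)\gamma(\beta+s)\zeta(1+\alpha+\beta+2s)\,y^{-s}e^{s^2}\frac{ds}s .
\end{gather*}
The error occurs only in case (C). It comes from restoring the Euler factor of $\zeta$ at $q$ on a line far to the right. For $y\ge1$ we have $y^jV^{(j)}(y)\ll Q^\delta(1+y/Q^2)^{-A}$, so only $n\le Q^{2+\delta}$ matter.

The diagonal term in Petersson's formula is $\sigma_{\alpha,\beta}(\ell)\ell^{-1/2}V(\ell)$. Move the contour to $\Re s=-1+\delta$. The new integral contributes $O(\ell^{1/2}Q^{-2+\delta})$, and the pole at $s=0$ contributes $\cM(\alpha,\beta)$. The pole of $\zeta$ contributes
\[
 -\gamma\Big(\frac{\alpha-\beta}2\Big)\gamma\Big(\frac{\beta-\alpha}2\Big)\frac{\tau_{(\alpha-\beta)/2}(\ell)}{\sqrt\ell}\,\frac{e^{(\alpha+\beta)^2/4}}{\alpha+\beta}.
\]
This is odd in $(\alpha,\beta)$, so it cancels the corresponding term of $I(-\alpha,-\beta)$. We are left with $\cM(\alpha,\beta)+\cM(-\alpha,-\beta)$, and \eqref{eq:sign} produces the four main terms.

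\subsection{The off-diagonal term in cases (A) and (C)}
In case (A), the Bessel functions have argument $\ll K^{1+\theta'+\delta}$. By Stirling's formula, $K^{-2}(k-1)\Phi(k/K)V(n)$ satisfies the hypotheses of lemma \ref{lem:bessel} as a function of $k-1$. So the sum over all even $k$ is negligible for $c\le K^2$. The terms with $c>K^2$ are negligible by the trivial bound for $J_{k-1}$.

In case (C), Weil's bound disposes of $c>q^{10}$. For the remaining $c$, open $\sigma_{\alpha,\beta}(n)$ and use a smooth dyadic partition $n_i\asymp N_i$, with $N_1N_2\le q^{1+\delta}$. The argument of $J_1$ is $O(1)$, and $J_1(x)/x$ is smooth. Each piece is therefore $O(q^\delta\ell^{1/2}c^{-2})$ times a sum
\[
 \Sigma_c=\sum_{n_1,n_2}S(\ell,n_1n_2;c)\,\Omega\Big(\frac{n_1}{N_1},\frac{n_2}{N_2}\Big),
\]
where $\Omega$ has fixed compact support and bounded derivatives. Poisson summation in both variables gives
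\[
 \Sigma_c=\frac{N_1N_2}c\sum_{h_1,h_2\in\mathbb Z}S(\ell-h_1h_2,0;c)\,\widehat\Omega\Big(\frac{h_1N_1}c,\frac{h_2N_2}c\Big).
\]
We may restrict to $|h_i|\le c^{1+\delta}/N_i$, and we have $|S(m,0;c)|\le(m,c)$. Since $(\ell,c)\le c/q$, the terms with $h_1h_2=0$ contribute $O(c^{1+\delta})$. For the other terms we use the divisor bound and
\[
 \sum_{|h|\le H}(\ell-h,c)\le\sum_{d\mid c}d\Big(\frac{2H}d+1\Big)\ll c^\delta(H+c),\qquad H=\frac{c^{2+\delta}}{N_1N_2}.
\]
Thus $\Sigma_c\ll c^{1+\delta}$. Summing over the multiples $c\le q^{10}$ of $q$ gives $O(\ell^{1/2}q^{-1+\delta})$, as required.

\subsection{The second moment in case (B)}
We apply lemma \ref{lem:kuz}, with $|u|,|v|\asymp1/\log k$ and $\ell\le k^{1/2}$. It suffices to show that $E_1+E_2\ll\ell k^{-1/2+\delta}$.

Euler's integral gives
\[
 \Xi(x)=2(2\pi)^{2u}\frac{\Gamma(\kappa-u+v)}{\Gamma(\kappa+u+v)}\,x^\kappa(1-x)^{-u}\int_0^1\frac{t^{\kappa-u-v-1}(1-t)^{\kappa+u+v-1}}{(1-xt)^{\kappa-u+v}}\,dt .
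\]
For both $x=\ell/(n+\ell)$ and $x=-\ell/n$ we have $|x|t(1-t)/(1-xt)\le\ell/(n+\ell)$. Hence $\Xi(x)\ll(\ell n)^{O(1)}(1+n/\ell)^{2-\kappa}$, and $E_2$ is negligible.

For $E_1$, put $x=\sin^2(\vartheta/2)$ and
\[
 Y(\vartheta)=x^{1/4+v}(1-x)^{1/4-u}\,{}_2F_1(\kappa-u+v,1-\kappa-u+v;1+2v;x).
\]
We estimate $Y$ through its differential equation, as \cite{BF} does for $u=v=0$. The hypergeometric equation takes Jacobi's form
\[
 Y''+\Big(\big(\kappa-\tfrac12\big)^2+\frac{1/4-4v^2}{4\sin^2(\vartheta/2)}+\frac{1/4-4u^2}{4\cos^2(\vartheta/2)}\Big)Y=0 .
\]
So $\mathcal E=|Y'|^2+(\kappa-\frac12)^2|Y|^2$ satisfies $\mathcal E'\ll\mathcal E/(k\sin^2\vartheta)$. At $\vartheta=1/k$, the power series of ${}_2F_1$ gives $Y\ll k^{-1/2}$ and $Y'\ll k^{1/2}$. By Gronwall's inequality, $\mathcal E\ll k$ throughout $[1/k,\pi-1/k]$. The same argument applies with $-v$ in place of $v$. Consequently
\[
 \varphi_{\pm v}(x)\ll k^{-1/2}(\log k)\,\big(x(1-x)\big)^{-1/4}\qquad(1/\ell\le x\le1-1/\ell),
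\]
and $E_1\ll\ell k^{-1/2+\delta}$. This completes the proof of theorem \ref{thm:twist}.\qed

\section{Mollification of the central derivatives}

\subsection{The derivatives and the mollifier}
Say that $\psi(t)$ has parity $\epsilon$ if $\psi(-t)=\epsilon\psi(t)$. For real polynomials of parity $\epsilon$, define $X_\psi=X_\psi(f)$ by linearity from
\[
 X_{t^m}:=\tfrac12(\log Q)^{-m}\cL^{(m)}(0)\qquad\big((-1)^m=\epsilon\big).
\]
This has the sign of $\Lambda^{(m)}(1/2,f)$. For $\psi_a(t)=e^{at}+\epsilon e^{-at}$ we put
\[
 X_{\psi_a}:=\cL(a/\log Q),
\]
in agreement with Taylor's formula. We call these polynomials, and the $\psi_a$ with $a$ real, \emph{admissible}.

A real function $P\in C^\infty[0,\infty)$ is \emph{admissible} if its support lies in $[0,\theta)$. We use the mollifier of \cite{KMV}, namely
\[
 M_P:=\frac{\log Q}{\zeta(2)}\sum_{n\ge1}\frac{\mu(n)\lambda_f(n)}{\sqrt n}\prod_{p\mid n}\Big(1+\frac1p\Big)^{-1}P\Big(\frac{\log n}{\log Q}\Big).
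\]
For a finite sum $W(t,y)=\sum_i\psi^{i}(t)P^{i}(y)$ of products of admissible functions, put
\[
 Z_W:=\sum_iX_{\psi^i}M_{P^i},\qquad B(W):=W_t(1,0)-W_y(1,0),\qquad \Box W:=W_{tt}-W_{yy}.
\]

\subsection{The mollified moments}
For $H_2(q)$, moments of this type were computed in \cite{KMV}. We need them with a Hecke polynomial inserted, and in the following bilinear form.

\begin{theorem}\label{thm:moll}
For every Hecke polynomial $h$, and all $W$ and $\widetilde W$ as above, we have $\cA(hZ_W)\to B(W)\,\bbE h$ and
\[
 \cA\big(hZ_WZ_{\widetilde W}\big)\longrightarrow\Big(B(W)B(\widetilde W)+\int_0^\theta\!\!\int_0^1\Box W\,\Box\widetilde W\,dt\,dy\Big)\,\bbE h .
\]
\end{theorem}

\begin{proof}
It is enough to take $W=\psi_aP$ and $\widetilde W=\psi_b\widetilde P$, and to prove uniform convergence for complex $a,b$ with $|a|=R$ and $|b|=2R$. Indeed, both sides are entire in $(a,b)$ and $R\geq1$ is arbitrary, so Cauchy's formula then gives all admissible $\psi$. Put $\alpha=a/\log Q$ and $\beta=b/\log Q$.

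By the Hecke relations, $hM_PM_{\widetilde P}$ is a combination of the $\lambda_f(\ell)$ with $\ell\le Q^{2\theta'}$, for some $\theta'<\theta$. The coefficients are $O(Q^\delta\ell^{-1/2})$, so the errors in theorem \ref{thm:twist} add up to $o(1)$.

Consider the main term with $\eta=\eta'=1$. It equals $C_2(\alpha,\beta)\zeta(1+\alpha+\beta)\,\cT(hM_PM_{\widetilde P})$, where $\cT$ is the linear functional with $\cT(\lambda(\ell))=\sigma_{\alpha,\beta}(\ell)/\sqrt\ell$. Put
\[
 L_p(\alpha)=\big(1-x_pp^{-1/2-\alpha}+p^{-1-2\alpha}\big)^{-1},\qquad m_p(z)=1-\frac{x_pp^{-1/2-z}}{1+1/p}.
\]
Then $\cT$ is the tensor product of the functionals
$\cT_p(G)=(1-p^{-1-\alpha-\beta})\,\bbE\big(GL_p(\alpha)L_p(\beta)\big)$.
Moreover
\begin{equation}\label{eq:local}
 L_p(0)\,m_p(0)=(1+1/p)^{-1}\qquad\text{for every value of }x_p .
\end{equation}

We now use the Fourier method familiar from sieve theory (see \cite[Appendix D]{GT}). Extend $P$ and $\widetilde P$ to $C_c^\infty(\bbR)$, and write
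\[
 P(y)=\int_\bbR \varrho(\xi)e^{-cy}d\xi,\qquad \widetilde P(y)=\int_\bbR\tilde\varrho(\xi')e^{-dy}d\xi',\qquad c=3R+i\xi,\quad d=3R+i\xi',
\]
with $\varrho$ and $\tilde\varrho$ rapidly decreasing. Let $z=c/\log Q$ and $z'=d/\log Q$. Then
\[
 \cT(hM_PM_{\widetilde P})=\frac{(\log Q)^2}{\zeta(2)^2}\iint\varrho(\xi)\tilde\varrho(\xi')\,\cT\Big(h\prod_pm_p(z)m_p(z')\Big)d\xi\,d\xi'.
\]
The expanded product converges absolutely, and is $\ll\prod_p(1+O(p^{-1-R/\log Q}))\ll(\log Q)^{O(1)}$. So we may restrict to $|\xi|,|\xi'|\le\sqrt{\log Q}$. For $(\alpha,\beta,z,z')$ near the origin,
\[
 \cT_p\big(m_p(z)m_p(z')\big)=1-\frac{(p^{-\alpha}+p^{-\beta})(p^{-z}+p^{-z'})}p+\frac1{p^{1+z+z'}}+O(p^{-3/2}).
\]
It follows that
\[
 \cT\Big(h\prod_pm_p(z)m_p(z')\Big)=\frac{\zeta(1+z+z')\,\cG(\alpha,\beta,z,z')}{\zeta(1+\alpha+z)\zeta(1+\alpha+z')\zeta(1+\beta+z)\zeta(1+\beta+z')},
\]
where $\cG$ is holomorphic near the origin and independent of $Q$. By \eqref{eq:local},
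\[
 \cG(0,0,0,0)=\bbE h\cdot\prod_p(1-1/p)^{-2}(1+1/p)^{-2}=\zeta(2)^2\,\bbE h .
\]
By dominated convergence, our main term tends to $\bbE h$ times the integral against $\varrho\tilde\varrho$ of
\[
 e^{a+b}\frac{(a+c)(a+d)(b+c)(b+d)}{(a+b)(c+d)}=e^{a+b}(a+c)(b+d)+e^{a+b}\frac{(a^2-c^2)(b^2-d^2)}{(a+b)(c+d)} .
\]

Now replace $(a,b)$ by $(\eta a,\eta'b)$, and sum with the signs $\epsilon_\eta\epsilon_{\eta'}$. The first term on the right gives $B(W)B(\widetilde W)$. In the second, write
\[
 \frac{e^{a+b}}{a+b}=\int_0^1e^{(a+b)t}dt+\frac1{a+b},\qquad \frac1{c+d}=\int_0^\infty e^{-(c+d)y}dy .
\]
The terms $1/(a+b)$ cancel between $(\eta,\eta')$ and $(-\eta,-\eta')$. What remains is $\iint\Box W\,\Box\widetilde W$.

For the first moment, the errors again add up to $o(1)$, and the local functional is $G\mapsto\bbE(GL_p(\alpha))$. The Euler product is $\cG_1(\alpha,z)/\zeta(1+\alpha+z)$, with $\cG_1(0,0)=\zeta(2)\bbE h$ by \eqref{eq:local}. The limit is therefore
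\[
 \bbE h\sum_\eta\epsilon_\eta e^{\eta a}\int\varrho(\xi)(\eta a+c)\,d\xi=B(W)\,\bbE h .\qedhere
\]
\end{proof}

\section{Proof of theorem \ref{thm:high}}

We may assume that $R=m/16$ is large. We apply theorem \ref{thm:crit} to $F(s)=\cL(s/\log Q)$.

Suppose that (a) fails. By symmetry, $F$ has a zero with $|\Im\rho|<\sqrt3\,\Re\rho$ and $\Re\rho>|\rho|/2>\sqrt{R/20}$. So for some integer $j$ with $\sqrt{R/20}-1\le j\le\log Q$, there is a zero with $\Re\rho>j$ and $|\Im\rho|<3j$. By lemma \ref{lem:zd}, such forms have upper density
\[
 \ll\sum_{j\ge\sqrt{R/20}-1}je^{-cj}\ll e^{-c'\sqrt R}.
\]

For (b), fix an admissible $\chi$ that equals $1$ on $[0,\theta/2]$, and let $P(y)=e^{-Ry}\chi(y)$. For $W=\psi_RP$ we have
\[
 B(W)=2Re^R,\qquad \Box W=\psi_R(t)e^{-Ry}\big(2R\chi'(y)-\chi''(y)\big)\ll Re^{R-\theta R/2}.
\]
Apply theorem \ref{thm:moll} and lemma \ref{lem:remove} to $G=(Z_W/(Re^R)-2)^2$. They show that $F(R)M_P\ge Re^R$ outside a set of upper density $O(e^{-\theta R})$.

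For $W=\psi_{2R}P$, both $B(W)$ and $\Box W$ are $O(R^2e^{2R})$. In the same way, $|F(2R)M_P|\le Re^{4R}$ outside a set of upper density $O(R^2e^{-4R})$. These two inequalities imply (b), and the theorem follows.\qed

\section{Passing from high to low derivatives}\label{sec:chain}

\subsection{Derivatives of real order}
From now on put
\[
 w:=1-y/\theta,\qquad T:=1/\theta .
\]
Let $\Psi$ be the closure of the polynomials of parity $\epsilon$ in the Sobolev space $H^2(0,1)$. Let $\cP$ be the closure of the admissible $P$ in $H^2(0,\theta)$. For either sign $\epsilon$ and every real $\nu\ge2$, we have $t^\nu\in\Psi$ and $w^\nu\in\cP$. To see this, approximate the second derivative in $L^2$, by polynomials of parity $\epsilon$ or by admissible functions respectively. Then integrate twice, from $t=0$ or from $y=\theta$.

Let $\pi_j$ be the orthogonal projection of $\Psi$ onto the polynomials of parity $\epsilon$ and degree at most $j$. Choose an increasing sequence of finite dimensional spaces of admissible $P$ whose union is dense in $\cP$, and let $\pi_j'$ be the orthogonal projections onto them. For $\psi\in\Psi$, $P\in\cP$ and $W$ in the algebraic tensor product $\Psi\otimes\cP$, put
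\[
 X^j_\psi:=X_{\pi_j\psi},\qquad M^j_P:=M_{\pi_j'P},\qquad Z^j_W:=Z_{(\pi_j\otimes\pi'_j)W}.
\]
Then $Z^j_{\psi P}=X^j_\psi M^j_P$. Also $X^j_{t^m}=X_{t^m}$ for integers $m\le j$ with $(-1)^m=\epsilon$.

Define vectors in the Hilbert space $\bbR\oplus L^2([0,1]\times[0,\theta])$ by
\[
 g(W):=\big(1-B(W),\,\Box W\big),\qquad g^j(W):=g\big((\pi_j\otimes\pi_j')W\big).
\]
Theorem \ref{thm:moll} says that, for fixed $j$,
\begin{equation}\label{eq:gram}
 \cA\big(h\,(1-Z^j_W)(1-Z^j_{\widetilde W})\big)\longrightarrow\big\langle g^j(W),g^j(\widetilde W)\big\rangle\,\bbE h .
\end{equation}
Both $B(\psi P)$ and $\Box(\psi P)$ are bounded bilinear maps on $\Psi\times\cP$. Hence $g^j(W)\to g(W)$ as $j\to\infty$.

We shall move along the path
\[
 A_\nu:=\frac{t^\nu w^{\theta\nu}}{2\nu}\qquad(\nu\ge2T).
\]
Its two factors are continuously differentiable functions of $\nu$, with values in $\Psi$ and $\cP$. We have $B(A_\nu)=1$ and
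\[
 \Box A_\nu=\tfrac12\big((\nu-1)t^{\nu-2}w^{\theta\nu}-(\nu-T)t^\nu w^{\theta\nu-2}\big).
\]
Integrating, we obtain
\begin{equation}\label{eq:kernel}
 \langle g(A_\nu),g(A_{\nu'})\rangle=v_0(\nu+\nu')-\frac{(\nu-\nu')^2}{16}\,v_1(\nu+\nu'),
\end{equation}
where
\begin{align*}
 16\,v_0(s)&=\frac{(s-2)^2}{(s-3)(s+T)}-\frac{2(s-2)(s-2T)}{(s-1)(s-T)}+\frac{(s-2T)^2}{(s+1)(s-3T)},\\
 v_1(s)&=\frac1{(s-3)(s+T)}-\frac2{(s-1)(s-T)}+\frac1{(s+1)(s-3T)} .
\end{align*}
Here $v_0(s)\ll s^{-2}$ and $v_1(s)\ll s^{-4}$. In particular $g(A_\nu)\to0$ as $\nu\to\infty$.

\subsection{The continuity argument}

\begin{definition}
A \emph{chain} is a sequence $W_0,\dots,W_n$ in $\Psi\otimes\cP$ with $W_n=A_{\nu_0}$ for some $\nu_0\ge2T$. Put $g_i=g(W_i)$ and
\[
 D_i:=\|g_i-g_{i-1}\|\,\|g_i+g_{i-1}\|=\sqrt{\big(\|g_i\|^2+\|g_{i-1}\|^2\big)^2-4\langle g_i,g_{i-1}\rangle^2}.
\]
The \emph{cost} $\Delta$ of the chain is defined by
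\[
 2\Delta:=\|g_0\|^2+\sum_{i=1}^nD_i+\mathcal I(\nu_0),\qquad \mathcal I(\nu_0):=2\int_{\nu_0}^\infty\|g(A_\nu)\|\,\|\partial_\nu g(A_\nu)\|\,d\nu .
\]
\end{definition}

\begin{lemma}\label{lem:chain}
Consider a chain of cost $\Delta$, and let $\delta>0$. For each sufficiently large $j$, the following statements hold outside a set of upper density at most $\Delta+\delta$:
\begin{enumerate}
\item[(i)] $Z^j_{W_i}>0$ for $0\le i\le n$;
\item[(ii)] $M^j_{w^{\theta\nu_0}}>0$;
\item[(iii)] $\Lambda^{(m)}(1/2,f)>0$ for all integers $m\ge\nu_0$ with $(-1)^m=\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $N>\nu_0$ with $(-1)^N=\epsilon$. Take it so large that $\|g(A_N)\|^2<\delta/3$, and that the exceptional set of theorem \ref{thm:high} for $m=N$ has upper density less than $\delta/3$.

Let $j\ge N$. Put $\xi_i=1-Z^j_{W_i}$ and $\xi(\nu)=1-Z^j_{A_\nu}$, and set
\[
 G:=\tfrac12\xi_0^2+\tfrac12\sum_{i=1}^n|\xi_i-\xi_{i-1}|\,|\xi_i+\xi_{i-1}|+\int_{\nu_0}^N|\xi(\nu)\xi'(\nu)|\,d\nu+\tfrac12\xi(N)^2 .
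\]
Thus $2G$ is the total variation of $\xi^2$ along the chain and the path, plus its values at the two ends. As in the Sobolev--Gallagher inequality, it follows that $G\ge\xi_i^2$ for all $i$, and that $G\ge\xi(\nu)^2$ for all $\nu\in[\nu_0,N]$.

Let $h\ge0$ be a Hecke polynomial. We bound each product in $\cA(hG)$ by Cauchy's inequality and apply \eqref{eq:gram}. For fixed $j$ everything takes place in a finite dimensional space. So the convergence is uniform in $\nu$, and $\cA(h\,\xi'(\nu)^2)\to\|\partial_\nu g^j(A_\nu)\|^2\,\bbE h$.

The projections converge to the identity uniformly on compact sets. Hence, as $j\to\infty$, the vectors $g^j(A_\nu)$ and $\partial_\nu g^j(A_\nu)$ tend to $g(A_\nu)$ and $\partial_\nu g(A_\nu)$ uniformly on $[\nu_0,N]$. For all $j$ beyond a bound independent of $h$, we conclude that
\[
 \limsup\cA(hG)\le(\Delta+2\delta/3)\,\bbE h .
\]
By lemma \ref{lem:remove}, the set where $G\ge1$ has upper density at most $\Delta+2\delta/3$.

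Now suppose that $G(f)<1$ and that $f$ is not exceptional for theorem \ref{thm:high}. Then (i) holds, and
\[
 X^j_{t^\nu}\,M^j_{w^{\theta\nu}}>0\qquad(\nu_0\le\nu\le N).
\]
So the continuous function $\nu\mapsto X^j_{t^\nu}$ has no zero on $[\nu_0,N]$. It is positive at $\nu=N$, and hence everywhere on this interval. This gives (ii), and (iii) for $m\le N$. For $m\ge N$, statement (iii) holds by the choice of $N$.
\end{proof}

\subsection{The contribution of the path}
Put $s=2\nu$ and $s_0=2\nu_0$. By \eqref{eq:kernel},
\[
 \|g(A_\nu)\|^2=v_0(s),\qquad\|\partial_\nu g(A_\nu)\|^2=v_0''(s)+v_1(s)/8 .
\]
Cauchy's inequality and an integration by parts give $\mathcal I(\nu_0)\le\sqrt{I_1I_2}$, where
\[
 I_1=\int_{s_0}^\infty v_0(s)\frac{ds}s,\qquad I_2=v_0(s_0)-s_0v_0'(s_0)+\frac18\int_{s_0}^\infty s\,v_1(s)\,ds .
\]
These integrals are elementary. For $\theta=1$ the partial fractions are
\[
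 16v_0=\frac{1/2}{s-3}-\frac{9/2}{s+1}+\frac4{s-1}-\frac2{(s-1)^2},\qquad
 sv_1=\frac{3/2}{s-3}+\frac{1/2}{s+1}-\frac2{s-1}-\frac2{(s-1)^2},
\]
and for $\theta=1/4$ they are
\begin{align*}
 16v_0&=\frac{1/7}{s-3}-\frac{36/7}{s+4}+\frac{14/3}{s-1}+\frac{16/3}{s-4}+\frac{16/13}{s-12}-\frac{81/13}{s+1},\\
 sv_1&=\frac{3/7}{s-3}+\frac{4/7}{s+4}+\frac{2/3}{s-1}-\frac{8/3}{s-4}+\frac{12/13}{s-12}+\frac{1/13}{s+1}.
\end{align*}
We obtain the following values, rounded to six places, and the bounds in the last column.
\begin{equation}\label{eq:table}
\begin{array}{cc|ccccc|c}
 \theta&\nu_0&v_0(s_0)&-s_0v_0'(s_0)&\int sv_1&I_1&I_2&\mathcal I(\nu_0)\\ \hline
 1&3&0.015238&0.034395&0.198002&0.007236&0.074383&<0.02321\\
 1&4&0.008163&0.017208&0.093337&0.003987&0.037038&<0.01216\\
 1/4&8&0.028161&0.101129&0.512344&0.010762&0.193333&<0.04563
\end{array}
\end{equation}

\section{Proofs of theorems \ref{thm:main}, \ref{thm:single} and \ref{thm:level}}

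The central derivatives with $(-1)^m\ne\epsilon_f$ vanish. Suppose that the first of the remaining ones is non-negative and that all the others are positive. Then conditions (1) and (3) of definition \ref{def:sp} hold, and (2) follows from the Taylor expansion at $1/2$. By lemma \ref{lem:pos}, it is therefore enough to prove that $X_{t^m}>0$ for
\[
\begin{array}{ll}
 m=1,3,5,\dots\quad&\text{if $f$ is odd and of level one},\\
 m=2,4,6,\dots&\text{if $f$ is even},\\
 m=3,5,7,\dots&\text{if $f\in H_2(q)$ is odd}.
\end{array}
\]
We apply lemma \ref{lem:chain} with $j\ge8$ large, and omit the superscript $j$. All inner products are computed from
\[
 B(t^aw^b)=a+Tb,\qquad\Box(t^aw^b)=a(a-1)t^{a-2}w^b-T^2b(b-1)t^aw^{b-2},
\]
using the measure $\theta\,dt\,dw$ on the unit square.

\subsection{Odd forms in case (A)}
Let $P=6w^2-w^3$, and take
\[
 W_0=\frac{tP}{16},\qquad W_1=\frac{3tw^3+t^3P}{36},\qquad W_2=A_3 .
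\]
Then $B(W_0)=7/8$ and $B(W_1)=B(W_2)=1$, while
\[
 \Box W_0=-\tfrac38t(2-w),\qquad\Box W_1=-\tfrac16\big(t(3w-6w^2+w^3)+t^3(2-w)\big),\qquad\Box W_2=tw^3-t^3w .
\]
This gives
\[
 \|g_0\|^2=\frac18,\quad\|g_1\|^2=\frac{19}{1575},\quad\|g_2\|^2=\frac{24}{1575},\quad\langle g_0,g_1\rangle=\frac1{40},\quad\langle g_1,g_2\rangle=\frac{16}{1575}.
\]
Hence $D_1<0.12763$ and $D_2<0.01824$. By \eqref{eq:table},
\begin{equation}\label{eq:odd}
 \Delta<\tfrac12(0.125+0.12763+0.01824+0.02321)<0.148 .
\end{equation}

Outside the exceptional set of lemma \ref{lem:chain}, we have $X_{t^m}>0$ for all odd $m\ge3$, and
\[
 M_{w^3}>0,\qquad X_tM_P>0,\qquad 3X_tM_{w^3}+X_{t^3}M_P>0 .
\]
By the second inequality, $X_t$ and $M_P$ are non-zero and have the same sign. By the third, they cannot both be negative. So $X_t>0$, and $f$ is super-positive.

\subsection{Even forms in cases (A) and (C)}
Let $P=9w^2+2w^4$, and take
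\[
 W_0=\frac{t^2P}{50},\qquad W_1=\frac{9t^2w^4+t^4P}{124},\qquad W_2=A_4 .
\]
Then $B(W_0)=24/25$ and $B(W_1)=B(W_2)=1$. Also $\Box W_2=\frac32(t^2w^4-t^4w^2)$, and
\[
 50\,\Box W_0=18w^2+4w^4-t^2(18+24w^2),\qquad124\,\Box W_1=w^4(18+24t^2)-t^4(18+24w^2).
\]
To seven places,
\begin{gather*}
 \|g_0\|^2=0.0352985,\qquad\|g_1\|^2=0.0040842,\qquad\|g_2\|^2=0.0081633,\\
 \langle g_0,g_1\rangle=0.0099818,\qquad\langle g_1,g_2\rangle=0.0047400 .
\end{gather*}
Hence $D_1<0.03396$ and $D_2<0.00776$, so that
\begin{equation}\label{eq:even}
 \Delta<\tfrac12(0.03530+0.03396+0.00776+0.01216)<0.0446 .
\end{equation}
Outside the exceptional set, we have $X_{t^m}>0$ for all even $m\ge4$. We also have $M_{w^4}>0$, $X_{t^2}M_P>0$ and $9X_{t^2}M_{w^4}+X_{t^4}M_P>0$. As before, these force $X_{t^2}>0$.

The bounds \eqref{eq:odd} and \eqref{eq:even} prove theorem \ref{thm:main}. Its last assertion follows because $|\cH_+(K)|\sim|\cH_-(K)|$.\qed

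\subsection{Odd forms in case (C)}
Here the first derivative is covered by lemma \ref{lem:pos}, so the chain with the single member $A_3$ suffices. Its cost is
\[
 \Delta<\tfrac12(0.01524+0.02321)<0.0193 .
\]
Together with \eqref{eq:even}, this proves theorem \ref{thm:level}, since each sign occurs for asymptotically half of $H_2(q)$.\qed

\subsection{Case (B)}
Now $\theta=1/4$ and $A_8=t^8w^2/16$. We take the chain formed by the functions $t^aw^2/16$, with
\[
 a=1,3,5,7,8\quad\text{if }\epsilon=-1,\qquad\qquad a=2,4,6,8\quad\text{if }\epsilon=1 .
\]
All its members have the same mollifier $M_{w^2}$, which is positive by part (ii) of lemma \ref{lem:chain}. So part (i) gives $X_{t^a}>0$ for each listed $a<8$, and part (iii) covers the remaining derivatives.

Put $N(a,b)=256\,\langle g(t^aw^2/16),g(t^bw^2/16)\rangle$. Then
\[
 N(a,b)=(8-a)(8-b)+\frac{a(a-1)b(b-1)}{20(a+b-3)}-\frac{8\big(a(a-1)+b(b-1)\big)}{3(a+b-1)}+\frac{256}{a+b+1}.
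\]
We have $N(8,8)=7.2093$ to four places. For consecutive members $a,b$ of the two chains, the other values and the resulting bounds are as follows.
\[
\begin{array}{c|cccc|ccc}
 (a,b)&(1,3)&(3,5)&(5,7)&(7,8)&(2,4)&(4,6)&(6,8)\\ \hline
 N(a,a)&134.3333&55.7714&23.2780&8.8541&83.8444&36.7416&14.1469\\
 N(a,b)&80.8667&34.7397&12.3287&7.1333&53.5048&21.3997&7.0620\\
 256D_i<&99.92&37.71&20.61&7.39&55.59&27.54&16.03
\end{array}
\]
By \eqref{eq:table}, the cost for $\epsilon=-1$ satisfies
\[
 \Delta<\frac12\Big(\frac{134.34+99.92+37.71+20.61+7.39}{256}+0.04563\Big)<0.609,
\]
and the cost for $\epsilon=1$ satisfies
\[
 \Delta<\frac12\Big(\frac{83.85+55.59+27.54+16.03}{256}+0.04563\Big)<0.381 .
\]
This proves theorem \ref{thm:single}.\qed

\begin{thebibliography}{99}

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{Moments of $L$-functions and the Liouville--Green method}, J. Eur. Math. Soc. \textbf{23} (2021), 1333--1380; arXiv:1610.03465.

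\bibitem{CM} J. Cogdell and P. Michel, \emph{On the complex moments of symmetric power $L$-functions at $s=1$}, Int. Math. Res. Not. (2004), 1561--1617.

\bibitem{CS} J. B. Conrey and K. Soundararajan, \emph{Real zeros of quadratic Dirichlet $L$-functions}, Invent. Math. \textbf{150} (2002), 1--44.

\bibitem{GH1} D. Goldfeld and B. Huang, \emph{Super-positivity of a family of L-functions}, arXiv:1612.09359.

\bibitem{GH2} D. Goldfeld and B. Huang, \emph{Super-positivity of a family of L-functions in the level aspect}, Res. Math. Sci. \textbf{5} (2018); arXiv:1803.05394.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.

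\bibitem{Ho} B. Hough, \emph{Zero-density estimate for modular form $L$-functions in weight aspect}, Acta Arith. \textbf{154} (2012), 187--216.

\bibitem{Iw} H. Iwaniec, \emph{Topics in classical automorphic forms}, Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. \textbf{120} (2000), 155--177.

\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), 503--542.

\bibitem{KMV} E. Kowalski, P. Michel and J. VanderKam, \emph{Non-vanishing of high derivatives of automorphic $L$-functions at the center of the critical strip}, J. Reine Angew. Math. \textbf{526} (2000), 1--34.

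\bibitem{KS} S. Koyama and A. Sheth, \emph{Chebyshev's bias for modular forms}, arXiv:2509.04187.

\bibitem{LW} Y.-K. Lau and J. Wu, \emph{A density theorem on automorphic $L$-functions and some applications}, Trans. Amer. Math. Soc. \textbf{358} (2006), 441--472.

\bibitem{Se} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997), 75--102.

\bibitem{SV} A. Sheth and W. Voo, \emph{Super-positivity via Dirichlet theta functions}, arXiv:2611.12152.

\bibitem{St} R. P. Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576} (1989), 500--535.

\bibitem{SZ} H. M. Stark and D. Zagier, \emph{A property of $L$-functions on the real line}, J. Number Theory \textbf{12} (1980), 49--52.

\bibitem{YZ} Z. Yun and W. Zhang, \emph{Shtukas and the Taylor expansion of $L$-functions}, Ann. of Math. \textbf{186} (2017), 767--911.

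\end{thebibliography}

\end{document}
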